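\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb{Z}}

\title{Poincar\'e invariance, the mass gap and the $\theta$-dependence of the Yang--Mills vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameter $\theta$ of pure SU($N$) gauge theory is shown to be physically relevant whenever the vacuum at $\theta=0$ is massive and nondegenerate. Precisely, if one ratio of torus partition functions at $\theta=0$ is close to unity at a length $L$, then the infinite volume topological susceptibility is at least $1/(100L^4)$. The constant is independent of $N$, the coupling and the cutoff. The proof uses the freedom to quantize along any Euclidean axis, the positivity of the measure at $\theta=0$, and fractional topological charge. We verify these three properties for lattice gauge theory with admissible fields. There the same hypothesis implies a nonzero CP-odd condensate in infinite volume for every small $\theta\ne0$. Thus the unitary equivalence of different values of $\theta$, which holds under Gauss' law alone, is lost in a massive theory once large gauge transformations are imposed.
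\end{abstract}

\section{Introduction}

Our picture of the $\theta$-vacua comes from tunneling between classical vacua of different winding number \cite{JR}. The tunneling calculation is controlled only at weak coupling. In infinite volume large instantons dominate it, so it does not decide whether the exact vacuum depends on $\theta$.

Kikuchi \cite{Kikuchi} studied this question by canonical quantization in the temporal gauge. He verified the Poincar\'e algebra on the states obeying Gauss' law, and found that the representations at different $\theta$ are unitarily equivalent. He noted that this equivalence need not survive if the states must also be invariant under a large gauge transformation $\Omega$. Whether the restricted theory really depends on $\theta$ was left open.

Several results bear on the vacuum energy density $e(\theta)$ of the restricted theory. The Vafa--Witten inequality $e(\theta)\ge e(0)$ \cite{VW} allows $e$ to be constant. The mixed anomaly with center symmetry excludes a nondegenerate massive vacuum on the whole $\theta$-circle \cite{GKKS}, and this anomaly has been derived on the lattice \cite{Abe}. It requires a transition or degeneracy somewhere, typically at $\theta=\pi$, but these works give no lower bound on the $\theta$-dependence near $\theta=0$. The evidence that the susceptibility $\chi=e''(0)$ is positive comes from the $\eta'$ mass \cite{WV} and from simulations \cite{reviews}. The relevance of $\theta$ in infinite volume is still debated \cite{ACGT,replies,Ai}. We know of no previous derivation of a cutoff-independent positive lower bound on $\chi$ from a mass gap hypothesis.

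In this paper we will derive such a bound. Let $Z_L$ be the partition function at $\theta=0$ on the periodic four-torus of side $L$. We will show that, for any $L$,
\be
\log Z_L-\tfrac1{16}\log Z_{2L}\le10^{-4}
\qquad\Longrightarrow\qquad
\chi\ge\frac1{100\,L^4}. \label{eq:main}
\ee
The hypothesis says that the vacuum dominates the thermal trace at the scale $L$. Nothing is assumed about the spectrum at $\theta\ne0$.

The reason for (\ref{eq:main}) is the following. With suitable twisted boundary conditions, every gauge field has topological charge $|Q|\ge1/3$. Because any axis can serve as time, each twist is a symmetry operator inserted in a trace, and it has almost no effect when the vacuum dominates. The $\theta$-dependence that the twists enforce must then be present without them.

We borrow several tools. Twists and fractional charge are due to 't~Hooft and van Baal \cite{tHooft,vanBaal}, and the use of axis exchange to obtain monotonicity in the volume goes back to Guerra \cite{Guerra}. Our estimate (\ref{eq:boot}) is a version of the purity bootstrap of Ref.~\cite{OpenAI}, extended to higher dimensions in Ref.~\cite{Grover}. We include its proof only to fix the constants. Bounds of a similar spirit relate topology to response in Chern insulators \cite{OF}.

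We treat SU($N$) with $N\ge2$ and no quarks. We prove neither the mass gap nor the existence of the continuum limit. The implication (\ref{eq:main}) is proved at every lattice spacing, and for any continuum theory with the three properties listed in section 2. That section also verifies them on the lattice. Section 3 states and proves the bounds, and section 4 returns to the question of unitary equivalence.

\section{Twisted partition functions}

We first recall the formal continuum theory, to explain the properties we need. In the temporal gauge the hamiltonian is
\be
H=\frac12\int d\vec x\left[\Big(\pi^a_i+\frac{g^2\theta}{8\pi^2}B^a_i\Big)^2+(B^a_i)^2\right].
\ee
The operator $T(\varphi)=e^{i\varphi q}$, with $q$ the Chern--Simons charge, shifts $\theta$ by $\varphi$ and preserves Gauss' law. It does not commute with $\Omega$, the gauge transformation of unit winding number. We restrict the physical states by $\Omega=1$.

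Let space be a torus with 't~Hooft twist $m\in\Z_N$ in the 12-plane, and call the hamiltonian $H_m$. A gauge transformation that is periodic in $x^3$ up to $e^{2\pi i/N}$ defines a symmetry $\Gamma$ of $H_m$. For $m=1$ it can be chosen with winding number $\pm1/N$, so that $\Gamma^N=\Omega^{\pm1}$ \cite{tHooft}. The restriction then reads $\Gamma^N=1$. Inserting $\Gamma^k$ in a thermal trace produces a twist $k$ in the 03-plane.

Let $Z_{m,k}(\Lambda;\theta)$ be the resulting partition function on a Euclidean box\footnote{Notations: A box $\Lambda=(L_0,L_1,L_2,L_3)$ is a four-torus of volume $|\Lambda|$, and $C_L=(L,L,L,L)$. The box $D_\mu\Lambda$ is $\Lambda$ with $L_\mu$ doubled. On a lattice all sides are even multiples of the spacing. We write $Z=Z_{0,0}$.} $\Lambda$. We will use the following properties for real $\theta$.

\medskip\noindent
(A) {\em Positivity and fractional charge.} There are summable weights $W_{m,k}\ge0$ such that
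\be
Z_{m,k}(\Lambda;\theta)=\sum_{Q\in\Z+mk/N}W_{m,k}(\Lambda;Q)\,e^{i\theta Q},\qquad Z(\Lambda;0)>0.
\ee

\noindent
(B) {\em Quantization along every axis.} For each $\mu$ we have $Z(\Lambda;\theta)=\Tr e^{-L_\mu H^{(\mu)}}$, with $H^{(\mu)}$ self-adjoint and independent of $L_\mu$.

\medskip\noindent
(C) {\em Twists as symmetries.} We have
\be
Z_{m,0}(\Lambda;\theta)=\Tr\,(\Gamma')^m e^{-L_1H^{(1)}},\qquad
Z_{m,k}(\Lambda;\theta)=\Tr\,\Gamma^k e^{-L_0H_m}. \label{eq:C}
\ee
Here $H_m$ is self-adjoint and independent of $L_0$. The operators $\Gamma'$ and $\Gamma$ are unitary, commute with the respective hamiltonians, and have $N$-th power one.

\medskip
Poincar\'e invariance enters through the choice of time axis in (B) and (C). Only its hypercubic remnant is needed, so the properties can hold exactly on a lattice. We now verify this, in units of the lattice spacing.

We integrate the link variables $U_l\in{\rm SU}(N)$ with the weight
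\be
e^{i\theta Q}\prod_p w(z_pU_p).
\ee
The factor $z_p$ is $e^{2\pi im/N}$ on the 12-plaquettes at one value of $(x^1,x^2)$, is $e^{2\pi ik/N}$ on the 03-plaquettes at one value of $(x^0,x^3)$, and is 1 otherwise. The class function $w\ge0$ is bounded, is positive near the identity, and satisfies $w(U^{-1})=w(U)$. It vanishes unless $\|1-U\|<\epsilon$, where $\epsilon$ is a sufficiently small constant depending only on $N$. This is L\"uscher's admissibility condition \cite{Luscher}. Wilson's weight at any coupling, cut off in this way, is an example.

Lattice charges for admissible fields were constructed in Refs.~\cite{Luscher,Abe}. We need one whose density is manifestly odd under reflections, so we use instead the projector method known for almost flat bundles \cite{CGM}.

Extend the field periodically to $\Z^4$. There we can write $z_p=\prod_{l\in\partial p}\lambda_l$ with $\lambda_l$ in the center, and we work with the links $\lambda_lU_l$. For vertices $v,v'$ of a common unit cell, let $U_{vv'}$ be the mean of the ordered link products over the shortest paths from $v$ to $v'$. Choose a smooth even $\rho\ge0$, supported in $(-1,1)$, with $\sum_n\rho(t-n)^2=1$. Put $\rho_v(x)=\prod_\mu\rho(x^\mu-v^\mu)$ and define the hermitian block matrix
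\be
A(x)_{vv'}=\rho_v(x)\rho_{v'}(x)\,U_{vv'}.
\ee
For $x$ in a cell $c$ it involves only the links of $c$. Gauge transformations conjugate it by $x$-independent unitary matrices. In the axial gauge on $c$, it differs by $O(\epsilon)$ from the rank $N$ projector with blocks $\rho_v\rho_{v'}{\bf 1}$. Its spectral projector $P(x)$ on the eigenvalues above $1/2$ is therefore smooth and has rank $N$. Let $F$ be the traceless part of the curvature $P\,dP\wedge dP$ on the range of $P$, and set
\be
Q=\sum_{c\subset\Lambda}Q_c,\qquad Q_c=\frac1{8\pi^2}\int_c{\rm tr}\,F\wedge F.
\ee
Each $Q_c$ is real, gauge invariant and uniformly bounded, and it changes sign under reflections. It depends only on $U$ and $z$ in $c$, because two choices of $\lambda$ on $c$ differ by a gauge transformation.

To find the values of $Q$, let ${\bf e}_{v,1},\dots,{\bf e}_{v,N}$ be the standard basis at $v$ and consider
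\be
s(x)=\sum_vP(x){\bf e}_{v,1}\wedge\dots\wedge P(x){\bf e}_{v,N}.
\ee
Only vertices with $\rho_v(x)\ne0$ contribute, and $s$ is covariant under SU($N$) gauge transformations. Its norm is $\sum_v\rho_v^N+O(\epsilon)\ge4^{-N}-O(\epsilon)>0$. Thus $s$ makes the range of $P$ an SU($N$) bundle, and $F$ is the curvature of an SU($N$) connection on it.

A shift by a period changes $\lambda U$ by a center-valued gauge transformation. Two such shifts commute up to the product of the $z_p$ in the rectangle they span, which is the twist. The bundle therefore obeys 't~Hooft's boundary conditions. A smooth connection with twist tensor $n_{\mu\nu}$ has charge in $\Z-\epsilon_{\mu\nu\lambda\sigma}n_{\mu\nu}n_{\lambda\sigma}/8N$ \cite{vanBaal}. With a suitable sign convention for $k$, this proves (A).

For links obtained from a smooth gauge field on a fine lattice, $Q$ is the usual instanton number. Indeed, let $\xi_v$ be the parallel transport to $v$ of a color vector $\xi$ at $x$. Then $\xi\mapsto P(x)(\rho_v(x)\xi_v)_v$ is an isomorphism of the two bundles.

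Next take $k=0$ and consider the slab between two adjacent time slices, with spatial links $U$ and $U'$. Give it the factors $e^{i\theta Q_c}$ of its cells, the weights of its temporal plaquettes, and the square roots of the weights of its spatial plaquettes. Integration over the temporal links gives a bounded kernel $K(U,U')$, gauge invariant in each argument. Reflection through the middle of the slab shows that
\be
K(U',U)=\overline{K(U,U')}.
\ee
Hence $K$ is self-adjoint and Hilbert--Schmidt. We define $e^{-2H_m}=K^2$ on the orthogonal complement of its null space. Since $L_0$ is even, $Z_{m,0}=\Tr K^{L_0}=\Tr e^{-L_0H_m}$. Without twists the same construction works along every axis, which proves (B).

Finally, let $\Gamma$ multiply by $e^{2\pi i/N}$ all links in the 3-direction that start at a fixed value of $x^3$. Explicitly,
\be
\Gamma=\exp\Big\{2\pi i\sum_l\pi_l(Y)\Big\},\qquad Y=\frac1N\,{\rm diag}(1,\dots,1,1-N),
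\ee
where the sum is over these links and $\pi_l(Y)$ generates $U_l\to e^{itY}U_l$. This multiplication preserves the spatial plaquettes. Applied to both slices of a slab, it also preserves the temporal plaquettes and every $Q_c$, so $\Gamma$ commutes with $K$. Applied to one slice, it inserts a 03-twist in the slab. This gives the second formula in (\ref{eq:C}), after replacing $\Gamma$ by its inverse if the orientation requires it. The first formula is the same argument with $x^1$ as time. Thus (C) holds too.

\section{The vacuum energy}

From here on we assume only (A), (B) and (C), unless stated otherwise. Define
\be
f(\Lambda;\theta)=-\frac{\log Z(\Lambda;\theta)}{|\Lambda|}.
\ee
By (B), at a given $\theta$ the function $Z$ is either positive on all boxes or zero on all boxes. In the second case we put $f=+\infty$. Since $(\Tr e^{-tH})^{1/t}$ does not increase with $t$, the function $f$ is nondecreasing in each side. The vacuum energy density
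\be
e(\theta)=\lim_{\Lambda\to\infty}f(\Lambda;\theta)=\sup_\Lambda f(\Lambda;\theta)
\ee
therefore exists, whatever the order in which the sides are sent to infinity. By (A) it is even and $2\pi$-periodic, and $f(\Lambda;\theta)\ge f(\Lambda;0)$. When $Z>0$ we put
\be
d(L;\theta)=L^4\,[f(C_{2L};\theta)-f(C_L;\theta)]\ge0.
\ee
Our hypothesis, the same as in (\ref{eq:main}), is that for one length $L$
\be
d(L;0)\le10^{-4}. \label{eq:hyp}
\ee
We will prove that $e(0)$ is then finite and
\begin{gather}
\sup_{0\le\theta\le1}\,[e(\theta)-e(0)]\ge\frac1{300\,L^4}, \label{eq:R1}\\
\chi\equiv\liminf_{\theta\to0}\frac{2\,[e(\theta)-e(0)]}{\theta^2}\ge\frac1{100\,L^4}, \label{eq:R2}\\
\{\theta:\ e(\theta)=e(0)\}=\frac{2\pi}p\,\Z\quad\mbox{for some integer }p\ge1. \label{eq:R3}
\end{gather}
On the lattice we will also prove that $e$ is infinitely differentiable near $\theta=0$ and that, for small $\theta$ and along $\Lambda=C_{2^jL}$,
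\be
\lim\frac{\langle Q^2\rangle_{\theta=0}}{|\Lambda|}=\chi,\qquad
\lim\frac{-i\langle Q\rangle_\theta}{|\Lambda|}=e'(\theta)=\chi\theta+O(\theta^3). \label{eq:R4}
\ee

Let us first relate (\ref{eq:hyp}) to the spectrum. Let $E_0$ be the lowest eigenvalue of $H^{(\mu)}$, and let
\be
x_\mu(\Lambda)=\Tr e^{-L_\mu(H^{(\mu)}-E_0)}-1
\ee
be the thermal sum over all states but one ground state. Then
\be
x_\mu(D_\mu\Lambda)\le x_\mu(\Lambda)^2,\qquad
\frac{\log(1+x_\mu(\Lambda))}{2|\Lambda|}\le f(D_\mu\Lambda)-f(\Lambda)\le\frac{x_\mu(\Lambda)}{|\Lambda|}. \label{eq:x}
\ee
The first inequality holds because doubling $L_\mu$ squares each Boltzmann factor. The others follow from $0\le x_\mu(D_\mu\Lambda)\le x_\mu(\Lambda)$ and
\[
|\Lambda|\,[f(D_\mu\Lambda)-f(\Lambda)]=\log(1+x_\mu(\Lambda))-\tfrac12\log(1+x_\mu(D_\mu\Lambda)).
\]
Doubling the four sides in turn gives $d(L;0)\le2\max x_\mu(\Lambda)$, the maximum being over the axes and the boxes with sides $L$ or $2L$.

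In a theory of particles of mass at least $M$ above a nondegenerate vacuum, one expects $x_\mu\le C(ML)^\alpha e^{-ML}$ on these boxes. Any such bound implies (\ref{eq:hyp}) as soon as $ML$ exceeds a number depending only on $C$ and $\alpha$. Then (\ref{eq:R2}) bounds $\chi$ below by a multiple of $M^4$. This thermal bound is what we mean by a massive vacuum. Note that it limits the number of low states as well as their energy.

\medskip
The first step of the proof carries (\ref{eq:hyp}) to larger scales, by the method of Refs.~\cite{OpenAI,Grover}. For any $\ell$ and $\theta$,
\be
d(\ell;\theta)\le10^{-4}\quad\Longrightarrow\quad d(2\ell;\theta)\le5000\,d(\ell;\theta)^2. \label{eq:boot}
\ee
To see this, use $\ell$ as the unit of length and write $d=d(1;\theta)$. Let $\Lambda_0=C_2$ and $\Lambda_{\mu+1}=D_\mu\Lambda_\mu$, so that $\Lambda_4=C_4$. Put $y_\mu=f(\Lambda_{\mu+1})-f(\Lambda_\mu)$. We show by induction that $y_\mu\le1.1\cdot2^{4+\mu}d^2$ for $\mu=0,\dots,3$.

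Let $\Lambda'_\mu$ be $\Lambda_\mu$ with its $\mu$-th side halved. Its volume is $2^{3+\mu}$ and all its sides are at least 1. Monotonicity and the induction hypothesis give
\be
f(\Lambda_\mu)-f(\Lambda'_\mu)\le f(\Lambda_\mu)-f(C_1)=d+\sum_{\nu<\mu}y_\nu\le1.013\,d.
\ee
By (\ref{eq:x}), $\log(1+x_\mu(\Lambda'_\mu))\le1.013\cdot2^{4+\mu}d\le0.013$, and hence $x_\mu(\Lambda'_\mu)\le1.03\cdot2^{4+\mu}d$. Using (\ref{eq:x}) again,
\be
y_\mu\le\frac{x_\mu(\Lambda'_\mu)^2}{2^{4+\mu}}\le1.1\cdot2^{4+\mu}d^2.
\ee
This completes the induction, and $d(2;\theta)=16\sum_\mu y_\mu\le4224\,d^2$ proves (\ref{eq:boot}).

Write $d_j=d(2^jL;0)$. Iteration of (\ref{eq:boot}) from (\ref{eq:hyp}) yields
\be
d_j\le2\cdot10^{-4}\,2^{-2^j},\qquad\sum_{j\ge1}4^jd_j\le4.6\cdot10^{-4}. \label{eq:dj}
\ee
Thus $e(0)$ is finite, and
\be
\delta_j\equiv(2^jL)^4\,[e(0)-f(C_{2^jL};0)]=\sum_{i\ge j}16^{j-i}d_i\le2.2\cdot10^{-4}\,2^{-2^j}. \label{eq:delta}
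\ee

\medskip
The second step brings in the twists. Define
\be
\eta(\theta)=L^4\,[f(C_{2L};\theta)-f(C_L;0)],
\ee
which involves only untwisted partition functions. We will prove that
\be
\eta\le0.01\mbox{ on }[0,1]\quad\Longrightarrow\quad\int_0^1\eta(\theta)\,d\theta>0.004. \label{eq:key}
\ee

We need an elementary inequality. Suppose $t_0\ge t_1\ge\dots\ge0$ satisfy $\sum t_i\le S_1$ and $\sum t_i^2\ge S_2$, with $2S_2>S_1^2$. Then
\be
t_0-\sum_{i\ge1}t_i\ge\sqrt{2S_2-S_1^2}. \label{eq:elem}
\ee
Indeed, put $r=\sum_{i\ge1}t_i$. From $t_0(t_0+r)\ge S_2>(t_0+r)^2/2$ we get $t_0>r$. Also $(t_0-r)^2=2(t_0^2+r^2)-(t_0+r)^2\ge2S_2-S_1^2$.

Fix $\theta\in[0,1]$. Multiply every partition function on a box $\Lambda$ by $e^{|\Lambda|f(C_{2L};\theta)}$, and mark the result with a hat. This only shifts the hamiltonians by constants. Since $d(L;\theta)\le\eta$, monotonicity gives
\be
1\le\hat Z(\Lambda)\le e^{\eta|\Lambda|/L^4}
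\ee
for all boxes with sides $L$ or $2L$.

Quantize first along $x^1$. On the box $D_0C_L$ the Boltzmann factors satisfy the conditions of (\ref{eq:elem}) with $S_1=e^{2\eta}$ and $S_2=1$. Insertion of $\Gamma'$ multiplies each of them by a phase. Moreover $Z_{1,0}\ge0$ by the second formula in (\ref{eq:C}). We conclude that
\be
\hat Z_{1,0}(D_0C_L)\ge\sqrt{2-e^{4\eta}},\qquad
\hat Z_{1,0}(C_L)\le\hat Z(C_L)\le e^\eta. \label{eq:mag}
\ee
Now quantize along $x^0$, with the twist $m=1$. Let $t_i$ be the shifted Boltzmann factors of $H_1$ on $C_L$. The two twisted quantities in (\ref{eq:mag}) are $\sum t_i^2$ and $\sum t_i$. Hence (\ref{eq:elem}) gives
\be
t_0-\sum_{i\ge1}t_i\ge G\equiv\left(2\sqrt{2-e^{4\eta}}-e^{2\eta}\right)^{1/2}>0.
\ee
The ground state of $H_1$ thus carries more than half of the trace. In particular it is nondegenerate and is an eigenvector of $\Gamma$.

Its eigenvalue is 1. To see this, note that the fraction of the trace carried by the eigenvalue $\zeta$ of $\Gamma$ is
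\be
\sigma_\zeta(\theta)=\frac1N\sum_{k=0}^{N-1}\zeta^{-k}\,\frac{Z_{1,k}(C_L;\theta)}{Z_{1,0}(C_L;\theta)}.
\ee
By (A) this is continuous on $[0,1]$. At each $\theta$ one of these fractions exceeds $1/2$, so none equals $1/2$. At $\theta=0$ all $Z_{1,k}$ are nonnegative, so $\sigma_1(0)$ is the largest fraction. By continuity, $\sigma_1>1/2$ on the whole interval, as claimed.

It follows that ${\rm Re}\,\hat Z_{1,k}(C_L;\theta)\ge G$ for every $k$. In particular $Z_{1,k}(C_L;0)>0$. By (\ref{eq:C}) we also have $Z_{1,k}(C_L;0)\le Z_{1,0}(C_L;0)\le Z(C_L;0)$. Removing the hats, we find for the average in the twisted ensemble at $\theta=0$
\be
\langle\cos\theta Q\rangle_{1,k}
=\frac{{\rm Re}\,Z_{1,k}(C_L;\theta)}{Z_{1,k}(C_L;0)}
\ge e^{-\eta}G
=\left(2\sqrt{2e^{-4\eta}-1}-1\right)^{1/2}
\ge1-4.5\,\eta. \label{eq:cos}
\ee
The last step uses $2e^{-4\eta}-1\ge1-8\eta\ge(1-4.2\eta)^2$ and $1-8.4\eta\ge(1-4.5\eta)^2$, which hold for $0\le\eta\le0.01$.

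Choose $k=\lfloor N/2\rfloor$. By (A), every charge in this ensemble has $|Q|\ge1/3$, so
\be
\int_0^1\cos\theta Q\,d\theta=\frac{\sin Q}Q\le3\sin\tfrac13<0.982.
\ee
Integration of (\ref{eq:cos}) gives $4.5\int_0^1\eta\,d\theta>0.018$, which is (\ref{eq:key}).

Put $u(\theta)=L^4[e(\theta)-e(0)]$. By (\ref{eq:key}), $\eta$ exceeds $0.004$ somewhere in $[0,1]$. Since $\eta\le u+\delta_0$ and $\delta_0\le1.1\cdot10^{-4}$, we have proved (\ref{eq:R1}).

\medskip
The third step reaches $\theta\to0$. A fixed box is not enough for this, because its finite size error does not vanish with $\theta$. We will enlarge the box as the angle decreases. Define
\be
\phi_j(\theta)=\frac{Z(C_{2^jL};\theta)}{Z(C_{2^jL};0)},\qquad
\omega_j=1-\phi_j,\qquad\psi_j=-\log\phi_j.
\ee
Here $\phi_j\in[0,1]$ is the average of $\cos\theta Q$ in the untwisted box, and $\omega_j\le\psi_j\le\omega_j/(1-\omega_j)$. We have
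\be
\psi_j\le16^ju+\delta_j,\qquad
\psi_j\le d_j+\frac{\psi_{j+1}}{16},\qquad
\omega_j(n\theta)\le n^2\omega_j(\theta)\quad(n\in\Z). \label{eq:three}
\ee
The first two are the monotonicity of $f(\Lambda;\theta)$ in $\Lambda$. The third follows from $|\sin nx|\le|n\sin x|$.

Suppose that (\ref{eq:R2}) is false. Then there are arbitrarily small $\tau>0$ with $u(\tau)\le\kappa\tau^2$, where $\kappa=1/200$. Fix $h\in(0,1)$. For such a $\tau\le h$, choose the integer $J\ge1$ with $h/8<8^{J-1}\tau\le h$. Consider any angle $\theta=n\,8^{J-1}\tau\le1$ with $n$ a nonnegative integer, so that $n\le8/h$. For $1\le j\le J$ put
\be
\theta_j=8^{1-j}\theta,\qquad b_j=4^{j-1}\omega_j(\theta_j).
\ee
Since $\theta_J=n\tau$, the third and first inequalities in (\ref{eq:three}) give
\be
b_J\le16\kappa\theta^2+4^{J-1}(8/h)^2\delta_J\le16\,(\kappa\theta^2+4\cdot10^{-5}). \label{eq:bJ}
\ee
The last step holds once $\tau$ is small enough, by (\ref{eq:delta}), because $J\to\infty$ as $\tau\to0$.

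For $j<J$, the third and second inequalities give
\[
\omega_j(\theta_j)\le64\,\omega_j(\theta_{j+1})\le64\,d_j+4\,\psi_{j+1}(\theta_{j+1}),
\]
and therefore, provided $b_{j+1}<4^j$,
\be
b_j\le16\cdot4^jd_j+\frac{b_{j+1}}{1-4^{-j}b_{j+1}}. \label{eq:rec}
\ee
We iterate (\ref{eq:rec}) downward from (\ref{eq:bJ}). As long as the preceding $b$'s are at most $0.1$, the product of the denominators is at least $1-0.1\sum_{i\ge1}4^{-i}=29/30$. With (\ref{eq:dj}) we obtain
\be
b_j\le\tfrac{30}{29}\cdot16\,(\kappa\theta^2+5\cdot10^{-4})<0.1.
\ee
The iteration therefore continues to $j=1$. Since $\psi_1(\theta)\le b_1/0.9$ and $\eta=d_0+\psi_1/16$, we arrive at
\be
\eta(\theta)\le10^{-4}+1.15\,(\kappa\theta^2+5\cdot10^{-4})\le0.006\,\theta^2+0.0007. \label{eq:eta}
\ee
This holds on a grid of mesh at most $h$, and $h$ was arbitrary. By continuity of $\phi_1$ it holds on all of $[0,1]$. But then $\eta<0.01$ there and $\int_0^1\eta\,d\theta\le0.0027$, in contradiction with (\ref{eq:key}). This proves (\ref{eq:R2}).

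For (\ref{eq:R3}), note that $u(\theta)=0$ if and only if $\omega_j(\theta)\to0$ as $j\to\infty$. One direction follows from (\ref{eq:three}) and (\ref{eq:delta}), and the other from $u=\lim16^{-j}\psi_j$. Now $\sqrt{2\omega_j(\theta)}$ is the $L^2$ norm of $1-e^{i\theta Q}$, so it is even and subadditive in $\theta$. The zeros of $u$ thus form a subgroup of the real line containing $2\pi$. By (\ref{eq:R2}) the origin is isolated in this subgroup, which proves (\ref{eq:R3}).

\medskip
It remains to prove (\ref{eq:R4}). On the lattice $|Q|$ is bounded by a constant times $|\Lambda|$. Hence $\phi_j$ is analytic and $|\phi_j|\le e^{C16^j}$ for complex $|\theta|\le1$, with $C$ independent of $j$. This is the only additional property we use.

Since $d_1\le5\cdot10^{-5}$, we can choose $0<t<1/2$ such that $d(2L;\theta)\le10^{-4}$ for real $|\theta|\le2t$, and $|\phi_1-1|\le1/2$ for complex $|\theta|\le2t$. For real $|\theta|\le2t$ and $j\ge1$, (\ref{eq:boot}) gives $d(2^jL;\theta)\le2\cdot10^{-4}\,2^{-2^{j-1}}$. Therefore
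\be
R_j\equiv\frac{\phi_{j+1}}{\phi_j^{16}}=e^{16[d_j-d(2^jL;\theta)]}
\quad\mbox{obeys}\quad|R_j-1|\le2^{-2^{j-1}}. \label{eq:real}
\ee

Let ${\cal N}_j$ be the set of complex points within a distance $r_j$ of $[-t,t]$, where $r_1=t$ and $r_{j+1}=c\,8^{-j}r_j$. The constant $c>0$ is chosen below. We show by induction that $|\phi_j|\ge2^{-n_j}$ on ${\cal N}_j$, with $n_1=1$ and $n_{j+1}=16n_j+2$. Note that $n_j\le16^j$.

If this holds for $j$, then $R_j$ is analytic on ${\cal N}_j$ and $|R_j-1|\le e^{C'16^j}$ there, with $C'>0$ independent of $j$ and $c$. Consider an upper or lower half disc of radius $r_j$, centered at a point of $[-t,t]$. At distance $r$ from the center, the harmonic measure of the arc is at most $(4/\pi)\arctan(r/r_j)\le2r/r_j$. On the diameter we have (\ref{eq:real}). Since $\log|R_j-1|$ is subharmonic, it follows that on ${\cal N}_{j+1}$
\be
\log|R_j-1|\le-(1-2c\,8^{-j})\,2^{j-1}\log2+2cC'\,2^j\le-2^{j-2}\log2, \label{eq:cplx}
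\ee
if $c$ is small enough, independently of $j$. In particular $|R_j|\ge1/4$ there, which completes the induction.

By (\ref{eq:cplx}) and Cauchy's estimate, the $n$-th derivative of $\log R_j$ on $[-t,t]$ is $O(n!\,r_{j+1}^{-n}\,2^{-2^{j-2}})$. Since $\log(1/r_j)=O(j^2)$, the series
\be
u=\frac{\psi_1}{16}-\sum_{j\ge1}16^{-j-1}\log R_j
\ee
converges uniformly on $[-t,t]$, and so does each of its derivatives. Its partial sums are $16^{-j}\psi_j$. Thus $e$ is smooth there, and its derivatives are the limits of those of $f(C_{2^jL};\theta)$. These functions are even in $\theta$, and (\ref{eq:R4}) follows.

\section{Discussions}

We return to the transformation $T(\varphi)$. On the states that obey only Gauss' law, it carries the hamiltonian and the electric and magnetic fields at one value of $\theta$ to those at another \cite{Kikuchi}. Suppose some unitary transformation did the same after the restriction $\Omega=1$, on all large tori. The ground state energies would then agree, and $e(\theta)$ would be constant.

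Under (\ref{eq:hyp}) this is impossible. By (\ref{eq:R3}), the ground state energies at $0$ and $\theta$ differ by at least a constant times the spatial volume, for all but finitely many $\theta$ modulo $2\pi$. In particular they do so for every small $\theta\ne0$ and for every irrational $\theta/2\pi$.

The difference also appears in a local observable. Up to a sign convention, the second limit in (\ref{eq:R4}) is the vacuum expectation value of the Minkowski Pontryagin density, which is odd under CP. By (\ref{eq:R2}) it is nonzero for every sufficiently small $\theta\ne0$. Its slope has a cutoff-independent lower bound, although our estimate of the $O(\theta^3)$ remainder is not uniform in the cutoff. The lattice states used here are normalizable and gauge invariant, and the hamiltonians are self-adjoint. These requirements therefore do not remove the $\theta$-dependence of a massive theory.

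The result can also be read without any dynamical assumption. For every $N$, every weight $w$ of section 2 and every $L$, either $d(L;0)>10^{-4}$ or $\chi L^4\ge1/100$. If $\chi$ vanishes, the vacuum fails to dominate the thermal trace at every scale. The quantity $d(L;0)$ has no sign problem and is unchanged by an additive renormalization of the vacuum energy density. If (\ref{eq:hyp}) holds at a fixed physical length as the lattice spacing tends to zero, then (\ref{eq:R1}) and (\ref{eq:R2}) hold uniformly in physical units.

Two limitations remain. We have not shown that $p=1$ in (\ref{eq:R3}), as is expected. Our argument also needs center symmetry, so it does not cover quarks in the fundamental representation. An extension to that case must involve the quark masses, since a massless quark allows $\theta$ to be rotated away.

\end{document}
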